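\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hypertexnames=false,colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\wild}{\lozenge}
\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LCE}{\textsf{\textup{LCE}}\xspace}
\newcommand{\LCEW}{\textsf{\textup{LCEW}}\xspace}
\newcommand{\fail}{\textup{\textsc{Fail}}\xspace}
\newcommand{\blk}{\mathsf{block}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\title{Longest Common Extensions with Wildcards:\\ The Trade-off without Kangaroo Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

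\begin{document}

\maketitle

\begin{abstract}
We revisit longest common extension (LCE) queries in a length-$n$ string whose wildcards form $G$ maximal contiguous groups.
Bathie, Boneh, Charalampopoulos, Ellert, and Starikovskaya showed that, for each $t \in [1 \dd G]$, query time $\cO(t)$ can be achieved deterministically with $\cO(nG/t)$ space and $\cO(n(G/t)\log n)$ construction time.
Their query algorithm walks along the two suffixes, alternating ``kangaroo jumps'' with table look-ups, and most of their proof is the analysis of this walk.

We give a simpler proof of the same theorem, in which there is no walk.
The first mismatch can always be found by a \emph{single} ordinary LCE query, and two table look-ups give at most $4t$ candidates for where that query should start.
We try them all and keep the earliest true mismatch.
As a by-product, we compute all maximal palindromes of a string with $G \ge \log n$ groups of wildcards in $\cO(n\sqrt{G\log n})$ time and linear space.
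\end{abstract}

\section{Introduction}

A \emph{longest common extension} (\LCE) query specifies two positions of a string $T$ and asks for how many characters the suffixes starting there agree.
Such queries are a basic step in approximate pattern matching and in the detection of palindromes and repetitions~\cite{LV86,Gus97}.
If $T$ has length $n$, they take constant time after an $\cO(n)$-time preprocessing~\cite{Far97,HT84}.

We consider strings that may contain \emph{wildcards}: a wildcard, written $\wild$, matches any character.
The corresponding queries are called \LCEW queries.
Iliopoulos and Radoszewski~\cite{IR16} answer them in $\cO(\tau)$ time, for any $\tau \in [1\dd n]$, with $\cO(n^2/\tau)$ space and $\cO((n^2/\tau)\log n)$ construction time.
Better bounds are known when wildcards are rare.
For strings with $D$ wildcards over a constant alphabet, Blanchet-Sadri and Lazarow~\cite{BL13} obtained constant query time with $\cO(nD)$ space and construction time.
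Crochemore et al.~\cite{CIK15} replaced $D$ by the number $G$ of \emph{groups}, that is, maximal fragments made of wildcards.
If only $\cO(n)$ space is available, the ``kangaroo jumps'' of Landau and Vishkin~\cite{LV86} give query time $\cO(G)$: one asks an ordinary \LCE query, skips the group that stopped it, and repeats.

Bathie et al.~\cite{BBCES} connected the last two solutions by a trade-off, and showed that it is conditionally optimal among combinatorial data structures, up to subpolynomial factors, when $G$ is polynomial in $n$.
They applied it to approximate pattern matching, periodicity arrays, and sparse Boolean matrix multiplication, and Amir et al.~\cite{ABIS26} later applied it to palindromes.
We are not aware of any proof of the trade-off other than the original one.

\subsection{Our Results}

We give a simpler proof of the trade-off, with the same bounds and for the same range of parameters.

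\begin{theorem}[{\cite[Theorem 1]{BBCES}}]\label{thm:main}
Let $T$ be a string of length $n$ with $G$ groups of wildcards, and let $t \in [1 \dd G]$.
There is a deterministic data structure for $T$ such that:
\begin{itemize}
  \item its size is $\cO(nG/t)$,
  \item its construction takes $\cO(n(G/t)\log n)$ time and $\cO(nG/t)$ space,
  \item it computes $\LCEW(i,j)$ in $\cO(t)$ time for any $i,j \in [1\dd n]$.
\end{itemize}
\end{theorem}

Our preprocessing is essentially that of~\cite{BBCES}, which builds on~\cite{CIK15,IR16}.
We cut $T$ into blocks of about $t$ groups, find the occurrences of each block with the algorithm of Clifford and Clifford~\cite{CC07}, and fill a table from right to left.
This table is a re-indexed form of their \textsc{Jump} table.
The use of positions at which a group ends goes back to the transition positions of Crochemore et al.~\cite{CIK15}.

The new part is the query, which accounts for most of the original proof.
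In~\cite{BBCES}, a subroutine performs kangaroo jumps, truncated so that neither suffix overshoots a sampled position.
An outer loop then consults the table for whichever suffix has reached such a position, and restarts the subroutine.
The analysis consists of an inductive invariant for the subroutine, two case analyses showing that it makes progress, a count of its iterations, and a bound on the number of restarts.

We argue backwards from the first mismatch instead.
Consider the last wildcard that precedes it in either suffix.
An ordinary \LCE query asked just after this wildcard (or at the beginning, if there is none) stops exactly at the mismatch.
Thus, only the last kangaroo jump is needed, and we can \emph{guess} where it starts: two table entries leave at most $4t$ possibilities.
We never have to check that the suffixes match up to a guess, because any mismatch that we find is an upper bound on the answer.
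The subroutine and all the steps of the analysis listed above are thereby replaced by one direct argument (Lemma~\ref{lem:query}).

We use no lemma of~\cite{BBCES}.
Our only external tools are ordinary \LCE queries and pattern matching with wildcards (Facts~\ref{fact:lce} and~\ref{fact:pm}).
The original proof uses both, and neither involves $G$ or $t$.

\paragraph*{Applications.}
The two table entries that a query reads are known before the table is built.
Hence, a batch of queries can be answered without storing the table (Corollary~\ref{cor:batch}).
For $G \ge \log n$, this gives all maximal palindromes in $\cO(n\sqrt{G\log n})$ time and $\cO(n)$ space (Corollary~\ref{cor:pal}).
Amir et al.~\cite{ABIS26} obtain this running time with $\cO(n\sqrt{G/\log n})$ space, and linear space with running time $\cO(n\sqrt{n\log n})$.

\section{Preliminaries}

We write $T[x \dd y]$ for the fragment $T[x]\cdots T[y]$ of a string $T = T[1]\cdots T[n]$, and $T[x \dd y)$ for $T[x \dd y-1]$.
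Two characters \emph{match}, denoted $a \sim b$, if they are equal or one of them is $\wild$.
Two strings of the same length match if they do so at every position.
A string $P$ \emph{occurs} in $T$ at position $x$ if $1 \le x \le n-|P|+1$ and $P \sim T[x \dd x+|P|)$.
Logarithms are in base two.

\subparagraph*{Longest common extensions.}
For $i,j \in [1\dd n]$, let
\[
\LCEW(i,j) = \max\{\ell \in [0 \dd n+1-\max(i,j)] : T[i \dd i+\ell) \sim T[j \dd j+\ell)\}.
\]
The value $\LCE(i,j)$ is defined with $=$ in place of $\sim$, so it treats $\wild$ as an ordinary letter.
We set $\LCE(i,j) = 0$ if $\max(i,j) > n$.

\paragraph*{Model of computation.}
We use the word RAM with $\Theta(\log n)$-bit words, where a character fits in a word, and we measure space in words.
By sorting, we may assume that $\wild$ is encoded as $0$ and all other characters as integers in $[1\dd n]$.
This takes $\cO(n\log n)$ time and $\cO(n)$ space, which all our bounds allow.
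For strings encoded in this way, we have the following classical results.

\begin{fact}[\cite{Far97,HT84}]\label{fact:lce}
A string of length $n$ can be preprocessed deterministically in $\cO(n)$ time and space so that each \LCE query takes $\cO(1)$ time.
\end{fact}

\begin{fact}[\cite{CC07}]\label{fact:pm}
Let $P$ and $T$ be strings with $|P| \le |T| = n$, both possibly containing wildcards.
All occurrences of $P$ in $T$ can be found deterministically in $\cO(n\log n)$ time and $\cO(n)$ space.\footnote{There is an occurrence at $x$ exactly when $\sum_k P[k]\,T[x+k-1]\,(P[k]-T[x+k-1])^2 = 0$. Three convolutions of length $\cO(n)$ evaluate this sum for all $x$.}
\end{fact}

\section{Time-Space Trade-off for \LCEW}\label{sec:main}

This section contains the entire proof of Theorem~\ref{thm:main}.

A \emph{segment} is a maximal non-empty fragment of $T$ without wildcards; there are at most $G+1$ of them.
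Cut $T$ just after every $t$-th segment, and call the resulting non-empty pieces $B_1, \ldots, B_\lambda$ \emph{blocks}.
Each segment lies within one block, each block contains at most $t$ segments, and
\[\lambda \le (G+1)/t + 1 \le 3G/t.\]

A block $T[x \dd y]$ \emph{fails at shift} $d$ if it does not occur in $T$ at position $x+d$.
For $b \in [1\dd \lambda]$ and $d \in [1-n \dd n-1]$, let
\[
\fail[b,d] = \min\{c > b : B_c \text{ fails at shift } d\},
\]
with $\fail[b,d] = \lambda$ if there is no such $c$.

\subparagraph*{The data structure.}
We store
\begin{itemize}
  \item the string $T$ with the \LCE structure of Fact~\ref{fact:lce},
  \item the index $\blk[p]$ of the block containing each position $p$ and, for each block, the list of starting positions of its segments,
  \item the \fail table.
\end{itemize}
The first two items are built in $\cO(n)$ time and space.
As $\lambda = \cO(G/t)$, Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:table} and~\ref{lem:query} below.

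\subsection{Computing the \fail Table}

\begin{lemma}\label{lem:table}
The \fail table can be built in $\cO(\lambda n\log n)$ time and $\cO(\lambda n)$ space.
\end{lemma}
\begin{proof}
All entries of row $\lambda$ equal $\lambda$.
For $b = \lambda-1, \ldots, 1$, we find the occurrences of $B_{b+1}$ in $T$ using Fact~\ref{fact:pm}.
Row $b$ is then a copy of row $b+1$ in which we write $b+1$ at every shift where $B_{b+1}$ fails.
Each row takes $\cO(n\log n)$ time and $\cO(n)$ space.
\end{proof}

\subsection{Answering \LCEW Queries}

For each of the two suffixes, Algorithm~\ref{alg:query} looks at the block in which the suffix starts and at the next block that fails.
It asks one \LCE query per segment of these blocks, and keeps the earliest mismatch that it sees.

\begin{algorithm}[H]
\caption{Computing $\LCEW(i,j)$}\label{alg:query}
\begin{algorithmic}[1]
\State $\ell \gets n+1-\max(i,j)$
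\For{$(p,q) \in \{(i,j),(j,i)\}$}
  \State $b \gets \blk[p]$
  \For{each starting position $s$ of a segment in $B_b$ or in $B_{\fail[b,\,q-p]}$}\label{line:for}
    \State $r \gets \max(0, s-p)$
    \State $e \gets r + \LCE(p+r, q+r)$
    \If{$e < \ell$ and $T[p+e] \nsim T[q+e]$} $\ell \gets e$\label{line:test}
    \EndIf
  \EndFor
\EndFor
\State \Return $\ell$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:query}
Algorithm~\ref{alg:query} returns $L = \LCEW(i,j)$ in $\cO(t)$ time.
\end{lemma}
\begin{proof}
The algorithm tries at most $4t$ segments, each in constant time.
Line~\ref{line:test} reads characters only if $e < \ell$, so it stays within $T$.

The variable $\ell$ starts at $n+1-\max(i,j) \ge L$ and is only ever lowered to the offset $e \ge 0$ of a mismatch.
Hence $\ell \ge L$ throughout, and we are done if $L = n+1-\max(i,j)$.
Otherwise $T[i+L] \nsim T[j+L]$, and it suffices to find an iteration in which $e = L$.

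Neither $T[i+L]$ nor $T[j+L]$ is a wildcard, so these positions lie in segments, starting at $s$ and~$s'$, respectively.
By symmetry, assume that $s-i \ge s'-j$, and consider the round $(p,q) = (i,j)$.

\emph{Position $s$ is tried.}
Let $B_c$ be the block containing $i+L$, and hence $s$.
Then $c \ge b = \blk[i]$.
If $c > b$, the blocks strictly between $B_b$ and $B_c$ lie within $T[i \dd i+L)$, so they do not fail at shift $j-i$, whereas $B_c$ contains the mismatch and does.
Thus $c = b$ or $c = \fail[b,j-i]$, and Line~\ref{line:for} lists~$s$.

\emph{Position $s$ gives $e = L$.}
The offset $r = \max(0,s-i)$ satisfies $0 \le r \le L$, $i+r \ge s$, and $j+r \ge s'$.
Therefore $T[i+r \dd i+L]$ and $T[j+r \dd j+L]$ contain no wildcards, so their characters match exactly when they are equal.
They match everywhere except at the last position, which gives $\LCE(i+r,j+r) = L-r$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

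\begin{example}
Let $t = 2$ and
$T = \mathtt{a}\wild\mathtt{ab} \mid \wild\mathtt{b}\wild\wild\mathtt{ab} \mid \wild\mathtt{babba}$,
where the bars separate the blocks, and consider the query $\LCEW(1,3)$.
As $\fail[1,2] = 3$, the round $(p,q) = (1,3)$ tries $s = 1, 3, 12$ and obtains $e = 1, 2, 12$.
The first two values are caused by wildcards and are rejected.
The third is a mismatch, $T[13] \nsim T[15]$, and the answer is $12$.
\end{example}

\section{Batched Queries and Maximal Palindromes in Linear Space}

To compute the prefix array in linear space, Bathie et al.~\cite{BBCES}, extending~\cite{IR16}, keep only one row of their table at a time.
With Algorithm~\ref{alg:query}, one such pass over the rows serves an arbitrary batch of queries.

\begin{corollary}\label{cor:batch}
Let $T$ be a string of length $n$ with $G$ groups of wildcards, and let $t \in [1\dd G]$.
Any $m$ \LCEW queries given in advance can be answered in $\cO(n(G/t)\log n + mt)$ time and $\cO(n+m)$ space.
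\end{corollary}
\begin{proof}
The only table entries read by a query $(i,j)$ are $\fail[\blk[i], j-i]$ and $\fail[\blk[j], i-j]$.
Bucket these $2m$ requests by row.
Compute the rows as in Lemma~\ref{lem:table}, keeping only the current one and recording the entries requested from it.
Then run Algorithm~\ref{alg:query} on each query.
\end{proof}

A fragment is a \emph{palindrome} if it matches its reverse, and it is \emph{maximal} if no longer palindrome has the same centre.

\begin{corollary}\label{cor:pal}
All maximal palindromes of a string $T$ of length $n \ge 2$ with $G \ge \log n$ groups of wildcards can be computed in $\cO(n\sqrt{G\log n})$ time and $\cO(n)$ space.
\end{corollary}
\begin{proof}
Let $S$ be $T$ followed by its reverse.
It has length $2n$ and between $G$ and $2G$ groups, and $S[2n+1-x] = T[x]$ for $x \in [1\dd n]$.
The centres $1$ and $n$ are trivial.
Every other centre is $(x+y)/2$ for some $x,y \in [1\dd n]$ with $y-x \in \{1,2\}$.
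Its maximal palindrome is $T[x-\rho+1 \dd y+\rho-1]$, where
\[\rho = \min\{n+1-y,\ \LCEW(y,2n+1-x)\}\]
and the query is asked in $S$.
Apply Corollary~\ref{cor:batch} to these $\cO(n)$ queries with $t = \lceil\sqrt{G\log n}\,\rceil \le G$.
\end{proof}

\end{document}
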